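\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vis}{Vis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Visible Parts of Self-Similar Sets with Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a planar self-similar set, with no separation condition. If its rotation group is finite, we show that the visible part of $K$ has Hausdorff dimension $1$ in every direction in which the projection of $K$ contains an interval. If the group is infinite and a non-meagre set of projections contain intervals, the same holds outside a set of directions of dimension $0$, and the part of $K$ visible from any point has dimension at most $1$. In particular, the visibility conjecture is true for every planar self-similar set which is not totally disconnected.

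For infinite groups, exceptional directions do occur. We construct strongly separated examples in which all projections contain intervals and one visible part has dimension close to $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Visibility of self-similar sets}
A point $z$ of a compact set $K\subset\R^2$ is \emph{visible in direction} $\theta\in S^1$ if the half-line $\{z+t\theta:t>0\}$ misses $K$. We write $\vis_\theta(K)$ for the set of such points, and $\pi_\theta(z)=z\cdot\theta^\perp$ for the projection along $\theta$. The \emph{visibility conjecture}, which goes back to \cite{JJMO} and \cite[Problem 11]{Mat}, predicted that
\begin{equation}\label{eq:conj}
\dimh\vis_\theta(K)\le 1\quad\text{for a.e. }\theta\in S^1.
\end{equation}

For general compact sets the correct bound is now known. After the estimates of Orponen \cite{O1} and D\k{a}browski \cite{D}, Orponen and Rutar \cite{OR} proved \eqref{eq:conj} with $3/2$ in place of $1$. Orponen \cite{O2} showed that $3/2$ is attained, so the conjecture is false. He also pointed out that it remains open for self-similar sets, even those without rotations. For $s$-Ahlfors regular sets with $s>1$, and hence for weakly separated self-similar sets, D\k{a}browski obtained the bound $s-0.183(s-1)$; see \cite{LT} for a recent improvement.

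The published results which reach the value $1$ for self-similar sets need the projections to be simple. They cover:
\begin{itemize}
\item connected sets without rotations \cite{JJMO};
\item sets with the convex open set condition, all of whose projections are intervals \cite{FF};
\item weakly separated sets with finite rotation group, whose relevant projections are countable unions of intervals \cite{JJSW}.
\end{itemize}
A self-affine analogue is in \cite{R}. A projection which merely \emph{contains} an interval may have a Cantor set for its boundary, and the lines through this boundary can penetrate deep into $K$. In that situation J\"arvenp\"a\"a, J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW} proved that the visible part has smaller dimension than $K$, assuming $\dimh K>1$, weak separation and a finite rotation group.

We show that one interval is enough to reach dimension $1$, and that no separation is needed. Throughout, $K$ is the attractor of a finite system of similarities
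\[
f_i(z)=r_iO_iz+t_i,\qquad 0<r_i<1,\quad O_i\in O(2),\quad i\in\cI,
\]
and $G$ is the group generated by the $O_i$.

\begin{theorem}\label{thm:finite}
Suppose that $G$ is finite. Then $\dimh\vis_\theta(K)=1$ for every $\theta$ such that $\pi_\theta(K)$ contains an interval.
\end{theorem}

\begin{theorem}\label{thm:infinite}
Suppose that $G$ is infinite, and that $\pi_\theta(K)$ contains an interval for a non-meagre set of $\theta$. Then $\dimh\vis_\theta(K)=1$ for all $\theta$ outside a set of Hausdorff dimension $0$.
\end{theorem}

The hypothesis on projections is preserved when arbitrary maps are added to the system, however badly they overlap. Moreover, a connected set with more than one point projects onto an interval in all directions except at most two. This gives the following.

\begin{cor}
Every planar self-similar set which is not totally disconnected satisfies \eqref{eq:conj}. The exceptional directions form a set of dimension $0$.
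\end{cor}

\subsection{Viewpoints and exceptional directions}
For $p\in\R^2$, let $\vis_p(K)$ consist of those $z\in K\setminus\{p\}$ for which the open segment from $p$ to $z$ misses $K$. Here there are no exceptions at all.

\begin{theorem}\label{thm:points}
Suppose that $K$ is as in Theorem \ref{thm:infinite}, or that $K$ is not totally disconnected. Then $\dimh\vis_p(K)\le1$ for every $p\in\R^2$.
\end{theorem}

In view of \cite{FF} and Theorem \ref{thm:finite}, one might expect Theorem \ref{thm:infinite} to hold for every direction. It does not.

\begin{theorem}\label{thm:example}
For every $s<2$ there is a planar self-similar set $K$ with the strong separation condition such that all projections of $K$ contain intervals, but $\dimh\vis_\theta(K)>s$ for some $\theta$.
\end{theorem}

\begin{remark}
We do not settle \eqref{eq:conj} for all self-similar sets. The intervals in the projections are essential to our argument, and we say nothing about dimensions $d\ge3$.
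\end{remark}

\subsection{About the proofs}
If a small piece of $K$ near a visible point casts a solid shadow around the line of sight, then everything behind this piece is hidden. Points for which this happens are easy to cover, much as in \cite{JJSW}. The problem is to count the remaining points.

Cut the coding of such a point into blocks of length $n$. The projected position of a block can be described, at slightly better than its own resolution, by about $n$ bits. If the visible part has dimension above $1$, many different blocks must therefore have almost the same projection. Exchanging two such blocks moves all later pieces sideways by a tiny amount. Suppose that many exchanges of comparable size are available, some to the left and some to the right. Then we can slide a solid shadow onto the line of sight, which is forbidden. So at each scale nearly all available exchanges point the same way. We show that, for one of many block lengths, this leaves almost no freedom in the choice of the blocks.

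Several ideas come from elsewhere. Grouping words by their linear parts appears in \cite{PS}, and adding up the displacements produced by near overlaps appears in \cite{FHOR}. The proof of the entropy-rate formula in \cite{OA} uses many widely separated block lengths, whose fine structure reaches a common scale from disjoint parts of the coding, and we use the same arrangement. In \cite{OA} the symbols are independent and each block length gives an entropy gain. Visible words have no such independence, and the deterministic argument of Section \ref{sec:unscreened} takes its place.

When $G$ is infinite, the direction of sight relative to a piece keeps changing, and the blocks have to grow with the final scale. Since cylinders may be superexponentially close \cite{B,BK}, we need long ranges of scales in which no near overlaps of a given complexity occur. We find them using Siegel's lemma (Lemma \ref{lem:gap}).

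\section{Preliminaries}

\subsection{Notation}
Logarithms are in base $2$. The letter $C$, and the implicit constant in $\lesssim$, depend only on the system $\{f_i\}$ unless indicated otherwise. We write $\HH^t_\infty$ for Hausdorff content. We may assume that $\diam K=1$ and $0\in K$. Put $r_*=\min_i r_i$.

For a finite word $u$ over $\cI$, write $f_u(z)=A_uz+t_u$, $A_u=r_uO_u$ and $K_u=f_u(K)$. Note that $t_u\in K_u$. Let $\Pi:\cI^{\mathbb N}\to K$ be the coding map. For $x\in\cI^{\mathbb N}$ and an integer $m\ge0$, let $x|m$ be the shortest prefix of $x$ with ratio at most $2^{-m}$. Thus
\[
r_*2^{-m}<r_{x|m}\le2^{-m}.
\]

In complex notation $A_i$ is $z\mapsto a_iz$ or $z\mapsto a_i\bar z$. Every $A_u$ has the same form, with a coefficient which is a monomial in the $a_i$ and $\bar a_i$. Hence
\begin{equation}\label{eq:poly}
\#\{A_u:|u|\le n\}\le 2(n+1)^{2\#\cI}.
\end{equation}
If $A_u=A_v$, then for all words $w,w'$
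\begin{equation}\label{eq:swap}
A_{wvw'}=A_{wuw'},\qquad t_{wvw'}=t_{wuw'}+A_w(t_v-t_u).
\end{equation}

\subsection{Screens}
We say that $\theta$ \emph{has screens of size} $\rho\in(0,1]$ if for each $O\in G$ there is a point $c_O\in OK$ with
\begin{equation}\label{eq:screen}
[\pi_\theta c_O-\rho,\ \pi_\theta c_O+\rho]\subset\pi_\theta(OK).
\end{equation}
The screens are \emph{stable} if \eqref{eq:screen} remains true, with the same points $c_O$, for all directions within distance $\rho$ of $\theta$. Let $U_\rho$ be the set of directions which have stable screens of size $\rho$.

Given screens, put $c_u=t_u+r_uc_{O_u}\in K_u$. Then $\pi_\theta(K_u)$ contains the interval of radius $\rho r_u$ about $\pi_\theta c_u$, and $c_u-t_u$ depends only on $A_u$.

\begin{lemma}\label{lem:screens}
\begin{enumerate}
\item[(a)] If $G$ is finite and $\pi_\theta(K)$ contains an interval, then $\theta$ has screens of some size.
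\item[(b)] Under the hypotheses of Theorem \ref{thm:infinite}, $U_\rho=S^1$ for some $\rho$.
\item[(c)] If $K$ is not totally disconnected, then $\bigcup_\rho U_\rho$ omits at most two directions.
\end{enumerate}
\end{lemma}

\begin{proof}
If every $O_u$ has finite order, then these maps form a finitely generated torsion subgroup of $O(2)$, which is finite. So either $G=\{O_u\}$ is finite, or some $O_u$ is an irrational rotation.

(a) Given $O\in G$, choose $u$ with $O_u=O^{-1}$. Then $OK$ contains $OK_u$, which is a homothetic copy of $K$.

(b) Let $U$ be the open set of directions which satisfy the stable version of \eqref{eq:screen} for $O=\mathrm{Id}$ and some $\rho$. Since $K_u\subset K$, we have $O_uU\subset U$. For each interval $I$ with rational endpoints, the set $\{\theta:I\subset\pi_\theta K\}$ is closed. By hypothesis one of these sets contains an arc, so $U\ne\varnothing$. Applying an irrational rotation $O_u$ repeatedly gives $U=S^1$. By compactness one value of $\rho$ works for all directions. For general $O$, use the direction $O^{-1}\theta$.

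(c) If $a\neq a'$ lie in a connected subset of $K$, then every direction not parallel to $a-a'$ belongs to $U$. For infinite $G$ apply (b). For finite $G$ the set $U$ is $G$-invariant, so $U=\bigcup_\rho U_\rho$.
\end{proof}

\section{Choosing the scales}
Fix a small $\eps\in2^{-\mathbb N}$. A \emph{$J$-ladder} consists of powers of two $n_1<\dots<n_J<N$ and integers $\lambda_j\ge2n_j$ such that
\begin{equation}\label{eq:ladder}
\lambda_j\le\eps n_{j+1}\quad(j<J),\qquad \lambda_J+\log N\le\eps^2N.
\end{equation}
The ladder is \emph{adapted to} $\theta$ if the following holds. Whenever $1\le j\le J$, $0\le m\le N$, $r_*2^{-m}<r_w\le2^{-m}$ and $r_u,r_v\ge2^{-2n_j}$, the vector $\xi=A_w(t_u-t_v)$ satisfies
\begin{equation}\label{eq:adapted}
\pi_\theta\xi=0\quad\text{or}\quad|\xi|\le2^{-N}\quad\text{or}\quad|\pi_\theta\xi|>2^{-m-\lambda_j}.
\end{equation}

\begin{lemma}\label{lem:ladderfinite}
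If $G$ is finite, then for all $\theta$ and $J$ there are $J$-ladders adapted to $\theta$ with $n_1$ arbitrarily large.
\end{lemma}

\begin{proof}
Given $n_j$, there are finitely many numbers $|\pi_\theta O(t_u-t_v)|$ with $O\in G$ and $r_u,r_v\ge2^{-2n_j}$. Choose $\lambda_j\ge 2n_j$ so that the non-zero ones exceed $2^{-\lambda_j}/r_*$. Then choose $n_{j+1}$, or $N$ if $j=J$, large enough for \eqref{eq:ladder}.
\end{proof}

For general $G$ we need to know that the distances $|t_u-t_v|$ have few orders of magnitude. Put $D=6\#\cI$ and
\[
\cL_n=\{-\log|t_u-t_v|\ :\ r_u,r_v\ge2^{-2n},\ t_u\ne t_v\}.
\]

\begin{lemma}\label{lem:gap}
Let $R\ge D+3$ be an integer, and let $n$ be large. Then there is $i\in\{0,\dots,D\}$ such that $y=n^{R^{2i+1}}$ satisfies $\cL_n\cap[y,y^R]=\varnothing$.
\end{lemma}

\begin{proof}
Suppose not, and choose $L_i\in\cL_n$ in the $i$-th interval for each $i$. Then $L_0\ge n^{R}$ and $L_{i+1}\ge L_i^R\ge n^RL_i$.

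Let $\omega\in\R^D$ list the entries of all the matrices and translation vectors of the system. Words with $r_u\ge2^{-2n}$ have length at most $Cn$. So $|t_u-t_v|^2$ is the value at $\omega$ of an integer polynomial of degree at most $Cn$, whose coefficients have absolute sum at most $2^{Cn}$. Let $F_0,\dots,F_D$ be such polynomials with $F_i(\omega)=4^{-L_i}$.

Put $\kappa=n^{D+1}$, and consider the $\kappa^{D+1}$ products
\[
F^e=\prod_{i=0}^DF_i^{e_i},\qquad 0\le e_i<\kappa.
\]
Their coefficients are at most $2^{C\kappa n}$, and together they involve at most $(C\kappa n)^D\le\kappa^{D+1}/2$ monomials.

Siegel's lemma \cite[Lemma 2.9.1]{BG} says that $a$ homogeneous linear equations in $a'\ge2a$ unknowns, with integer coefficients bounded by $B\ge 1$, have a non-zero integer solution bounded by $a'B$. Hence $\sum_eb_eF^e=0$ for some integers $b_e$, not all zero, with $|b_e|\le\kappa^{D+1}2^{C\kappa n}$.

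Since $L_{i+1}\ge2\kappa L_i$, the numbers $\sum_ie_iL_i$ differ pairwise by at least $L_0$. Evaluate the relation at $\omega$, and divide by the largest $F^e(\omega)$ with $b_e\ne0$. This gives
\[
1\le\kappa^{2(D+1)}2^{C\kappa n}4^{-L_0}.
\]
For large $n$ this is false, because $\kappa n=n^{D+2}$ and $L_0\ge n^{D+3}$.
\end{proof}

Let $\cD_n$ be the set of unit vectors parallel to some non-zero $A_w(t_u-t_v)$ with $|w|\le2^n$ and $r_u,r_v\ge2^{-2n}$. By \eqref{eq:poly}, $\#\cD_n\le2^{Cn}$. Define
\[
\Theta_n=\{\theta:\dist(\theta,\cD_l)\ge2^{-l^2}\text{ for all }l\ge n\}.
\]
Since $\sum_l2^{Cl}2^{-tl^2}<\infty$ for every $t>0$,
\begin{equation}\label{eq:dimzero}
\dimh\Big(S^1\setminus\bigcup_n\Theta_n\Big)=0.
\end{equation}
The sets $\cD_l$ increase with $l$, so no $\theta\in\Theta_n$ is parallel to a non-zero vector $A_w(t_u-t_v)$.

\begin{lemma}\label{lem:laddergeneral}
For all $J$ and $n$ there are $J$-ladders, with $n_1$ arbitrarily large, which are adapted to every $\theta\in\Theta_n$.
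\end{lemma}

\begin{proof}
Let $R_J=D+3$ and $R_j=2R_{j+1}^{2D+2}$ for $j<J$. Start with a large power of two $n_1\ge n$. Given $n_j$, let $y_j$ be provided by Lemma \ref{lem:gap} for $n_j$ and $R_j$, and put
\[
\lambda_j=2y_j,\qquad n_{j+1}=y_j^2.
\]
Finally, put $N=y_J^2$. Then \eqref{eq:ladder} holds if $n_1$ is large. For $j<J$ we have
\[
y_{j+1}^{R_{j+1}}\le n_{j+1}^{R_{j+1}^{2D+2}}=y_j^{R_j}.
\]
Therefore $N\le y_j^{R_j}$ for all $j$, and $N$ is bounded by a fixed power of $n_1$.

Consider $\xi$ as in \eqref{eq:adapted}. If $|t_u-t_v|\le2^{-N}$, we are done. Otherwise $|t_u-t_v|>2^{-y_j}$, by the choice of $y_j$. Since $|w|\le CN\le2^{n_j}$, the direction of $\xi$ lies in $\cD_{n_j}$. As $y_j\ge n_j^3$, we get
\[
|\pi_\theta\xi|\ge2^{-n_j^2-1}|\xi|\ge r_*2^{-n_j^2-1-m-y_j}>2^{-m-\lambda_j}.\qedhere
\]
\end{proof}

\section{Decomposition of the visible part}
Fix a direction $\theta$ with screens of size $\rho$, and a ladder. Write $\pi=\pi_\theta$.

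We call $x\in\cI^{\mathbb N}$ \emph{maximal} if there are no words $w,u,v$ such that $x$ begins with $wu$, $A_v=A_u$, and $A_w(t_v-t_u)$ is a positive multiple of $\theta$. By \eqref{eq:swap}, every coding of a point of $\vis_\theta(K)$ is maximal.

A pair of integers $(m,k)$ is \emph{admissible} if
\[
\eps N\le m\le k\le m+\eps^2N.
\]
We call $x$ \emph{$(m,k)$-screened} if some word $v$ beginning with $x|m$ satisfies
\begin{equation}\label{eq:screened}
\rho r_v\ge4\cdot2^{-k}\qquad\text{and}\qquad|\pi c_v-\pi\Pi x|\le2^{-k}.
\end{equation}
We call $x$ \emph{unscreened} if it is not $(m,k)$-screened for any admissible pair.

\subsection{Screened part}

\begin{lemma}\label{lem:screenedpart}
Let $Z_{m,k}$ be the set of points of $\vis_\theta(K)$ which have an $(m,k)$-screened coding, where $m\le k$. Then $Z_{m,k}$ can be covered by $\lesssim2^{2k-m}$ discs of radius $2^{-k}$.
\end{lemma}

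\begin{proof}
Let $z,z'\in Z_{m,k}$ with $|\pi z-\pi z'|\le2^{-k}$, and let $x$ be a screened coding of $z$. By \eqref{eq:screened}, the line through $z'$ in direction $\theta$ meets $K_v\subset K_{x|m}$ at some point $y$. We have $|y-z|\le2^{-m}$. Since $z'$ is visible,
\[
z'\cdot\theta\ge y\cdot\theta\ge z\cdot\theta-2^{-m}.
\]
By symmetry, the part of $Z_{m,k}$ in any strip of width $2^{-k}$ parallel to $\theta$ lies in a $2^{-k}\times2^{-m}$ rectangle.
\end{proof}

For admissible pairs $k-m\le\eps k$, and each $k$ occurs in at most $N$ such pairs. So for $t\ge1+2\eps$
\begin{equation}\label{eq:screenedsum}
\sum_{(m,k)\text{ admissible}}2^{2k-m}2^{-tk}\lesssim_\eps N2^{-\eps^2N}.
\end{equation}

The next section is devoted to the following estimate.

\begin{prop}\label{prop:main}
Given $\eps$ and $\rho$, there are $J$ and $n_0$ with the following property. Suppose that $\theta$ has screens of size $\rho$, and that a $J$-ladder with $n_1\ge n_0$ is adapted to $\theta$. Then the points with a maximal unscreened coding can be covered by $2^{(1+C\eps)N}$ discs of radius $2^{-N}$. The constant $C$ depends only on the system $\{f_i\}$.
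\end{prop}

\subsection{Proof of Theorems \ref{thm:finite} and \ref{thm:infinite}}
In the first theorem let $\theta$ be the given direction. In the second let $\theta\in\bigcup_n\Theta_n$, which is enough by \eqref{eq:dimzero}. By Lemma \ref{lem:screens}, $\theta$ has screens of some size $\rho$. In particular $\pi(\vis_\theta(K))=\pi(K)$ contains an interval, which gives the lower bound.

Fix $\eps$, and take $J$ and $C$ from Proposition \ref{prop:main}. Lemma \ref{lem:ladderfinite} or Lemma \ref{lem:laddergeneral} provides adapted $J$-ladders with $n_1\to\infty$. Put $t=1+(C+2)\eps$. Lemma \ref{lem:screenedpart}, \eqref{eq:screenedsum} and Proposition \ref{prop:main} give
\[
\HH^t_\infty(\vis_\theta(K))\lesssim_\eps N2^{-\eps^2N}+2^{-\eps N}\longrightarrow0.
\]
Now let $\eps\to0$.\qed

\section{Unscreened part}\label{sec:unscreened}
We prove Proposition \ref{prop:main}. Fix an integer $h\geq 1$ such that $H=2^h\ge4/(\rho r_*)$. Below we choose an integer $T$, then $J$, and then $n_0$, all in terms of $\eps$, $\rho$ and the system. Let $x$ be maximal and unscreened.

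\subsection{Blocks and forks}
A \emph{block of level} $j$ is an interval $B=[m,m+n_j)$ with $n_j\mid m$ and $\eps N\le m<N$. The blocks of each level partition $[\eps N,N)$, and any two blocks are nested or disjoint.

Given $B$, write $w=x|m$ and $x|(m+n_j)=wu$. Then $r_u>r_*2^{-n_j}\ge2^{-2n_j}$. Put $a=\pi A_wt_u$, and let $I_B$ be the half-open dyadic interval of length $2^{-m-(1+\eps)n_j}$ which contains $a$. The finite set
\[
\cC_B=\{\pi A_wt_v:A_v=A_u\}\cap I_B
\]
contains $a$, and it is determined by $A_w$, $A_u$ and $I_B$.

We locate $a$ by bisection, starting from $\cC=\cC_B$. If $\diam\cC\le2^{-m-\lambda_j}$, we stop and call $\cC$ the \emph{final set} of $B$. Otherwise we call $\cC$ a \emph{fork} of $B$. Its \emph{scale} is the integer $k$ with
\[
2^{-k-1}<\diam\cC\le2^{-k}.
\]
Let $\mu$ be the midpoint of the convex hull of $\cC$.
\begin{itemize}
\item If $a\le\mu$, the fork is \emph{positive}, its \emph{displacement} is $\max\cC-a$, and we continue with $\cC\cap(-\infty,\mu]$.
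\item If $a>\mu$, the fork is \emph{negative}, its displacement is $\min\cC-a$, and we continue with $\cC\cap(\mu,\infty)$.
\end{itemize}
In both cases the displacement has absolute value in $(2^{-k-2},2^{-k}]$.

Each step at least halves the diameter, so a block has at most one fork of each scale. These scales satisfy
\begin{equation}\label{eq:range}
m+(1+\eps)n_j\le k<m+\lambda_j.
\end{equation}
In particular, all scales lie in $[1,2N]$. From \eqref{eq:ladder} and \eqref{eq:range} we get:
\begin{equation}\label{eq:nested}
\text{if $B'\subsetneq B$, every fork of $B'$ has smaller scale than every fork of $B$.}
\end{equation}
Hence distinct forks of the same scale belong to disjoint blocks. Let $P_k$ and $M_k$ be the numbers of positive and negative forks of scale $k$, counted over all levels. Then $P_k+M_k\le N$.

Every fork comes with a word $v$ which can replace $u$ and realises its displacement. Suppose that we have forks in pairwise disjoint blocks, all contained in $[m,m')$, and that we make all these replacements in $x|m'$. By \eqref{eq:swap}, the resulting word $v'$ begins with $x|m$, has the same linear part as $x|m'$, and satisfies
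\begin{equation}\label{eq:move}
\pi c_{v'}=\pi c_{x|m'}+\text{(sum of the displacements)}.
\end{equation}

\subsection{Forks of opposite signs}
The next lemma is the only place where we use that $x$ is unscreened.

\begin{lemma}\label{lem:signs}
Let $l\le k$. Suppose that $M_l\ge4H$, or that $M_l\ge1$ and $k-l\ge h+2$. Then
\[
P_k\le28H\,2^{k-l}.
\]
The same is true with $P$ and $M$ interchanged.
\end{lemma}

\begin{proof}
Suppose that $P_k>28H2^{k-l}$. Then $k-l\le\log N$. Put $q=\lceil4H2^{l-k}\rceil$, so that $q\le\min(M_l,4H)$. Choose $q$ negative forks of scale $l$. Their displacements add up to $-S$, where
\[
H2^{-k}\le q2^{-l-2}\le S\le q2^{-l}\le5H2^{-l}.
\]

By \eqref{eq:nested}, a block with a fork of scale $k$ is either disjoint from the block of a chosen fork or contains it. So each of the $q$ chosen blocks meets at most one such block. This leaves more than $24H2^{k-l}$ positive forks of scale $k$ whose blocks are disjoint from the chosen ones. Their displacements add up to more than $6H2^{-l}\ge S+H2^{-k}$.

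Use all $q$ negative forks, and then add the positive ones one at a time. The total displacement starts at or below $-H2^{-k}$, ends above $H2^{-k}$, and increases in steps of size at most $2^{-k}$.

By \eqref{eq:range}, all the blocks involved end by time $k-\eps n_1\le k-h$. The points $c_{x|(k-h)}$ and $\Pi x$ both lie in $K_{x|(k-h)}$, which has diameter at most $H2^{-k}$. So \eqref{eq:move}, with $m'=k-h$, gives a word $v'$ such that
\[
|\pi c_{v'}-\pi\Pi x|\le2^{-k},\qquad \rho r_{v'}\ge\rho r_*H2^{-k}\ge4\cdot2^{-k}.
\]
This word begins with $x|m$, where $m\ge\eps N$ is the earliest starting point of the blocks involved. By \eqref{eq:range} and \eqref{eq:ladder},
\[
0\le k-m\le\lambda_J+\log N\le\eps^2N.
\]
Thus $x$ is $(m,k)$-screened for an admissible pair, a contradiction. The argument with the signs reversed is identical.
\end{proof}

\subsection{A level with few irregular forks}
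Put $Q=28H2^T$. Call a scale $k$ \emph{positive} if $P_k>Q$, and \emph{negative} if $M_k>Q$. By Lemma \ref{lem:signs}, if $k$ is positive then
\begin{equation}\label{eq:rich}
M_l<4H\quad\text{for }k-T\le l\le k,
\end{equation}
and similarly for negative scales. So a positive scale and a negative scale always differ by more than $T$.

For $1\le k\le2N$, let $s(k)$ be the sign of the last positive or negative scale not exceeding $k$, and let $s(k)=+$ if there is none. The sign changes of $s$ are more than $T$ apart. If $T$ is large in terms of $\eps$, and $N$ is large, the number of possible functions $s$ is therefore at most
\begin{equation}\label{eq:counts}
2(T+1)^{2N/T+1}\le2^{\eps N}.
\end{equation}
Fix such a $T$.

Call a fork of scale $k$ \emph{irregular} if its sign differs from $s(k)$, and in that case give it the \emph{weight} $\log(2+P_k+M_k)$.

\begin{lemma}\label{lem:weight}
The total weight of the irregular forks of all levels is at most $C_0N$, where $C_0$ depends only on $H$ and $T$.
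\end{lemma}

\begin{proof}
A scale which is neither positive nor negative contributes at most $Q\log(2+2Q)$. A positive scale $k$ contributes nothing if $M_k=0$. Otherwise it contributes at most $4H\log(3P_k)$, by \eqref{eq:rich}.

Let $k_1<k_2<\cdots$ be all the scales with $M_k\ge1$. For $i>h+2$, Lemma \ref{lem:signs} with $l=k_{i-h-2}$ gives
\[
P_{k_i}\le28H\,2^{k_i-k_{i-h-2}}.
\]
The differences in the exponent add up to at most $2(h+2)N$. For $i\le h+2$ we use $P_{k_i}\le N$. Hence the positive scales contribute $\lesssim_HN$ in total. Negative scales are treated in the same way.
\end{proof}

Since $C_0$ does not depend on $J$, we can now fix $J$ so large that $\delta=C_0/J$ satisfies
\begin{equation}\label{eq:delta}
\delta<1,\qquad(4e/\delta)^\delta\le2^\eps.
\end{equation}
There is a level $j=j(x)$ whose irregular forks have total weight at most $\delta N$.

For each $k$, number the level $j$ forks of scale $k$ by $i=1,2,\dots$ in the order of their blocks. Let $E$ be the set of pairs $(k,i)$ corresponding to irregular forks. As $i\le P_k+M_k$, we have
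\begin{equation}\label{eq:E}
\#E\le\sum_{(k,i)\in E}\log(2+i)\le\delta N.
\end{equation}

There are few such sets. Indeed, summing over all finite sets $E\subset\{1,\dots,2N\}\times\mathbb N$,
\[
\sum_E\prod_{(k,i)\in E}\frac{\delta}{(2+i)^2}=\prod_{k\le 2N}\prod_{i\ge1}\Big(1+\frac{\delta}{(2+i)^2}\Big)\le e^{\delta N}.
\]
A set satisfying \eqref{eq:E} contributes at least $(\delta/4)^{\delta N}$ to this sum. By \eqref{eq:delta}, at most $2^{\eps N}$ sets satisfy \eqref{eq:E}.

\subsection{Conclusion of the proof of Proposition \ref{prop:main}}
The \emph{record} of $x$ consists of:
\begin{enumerate}
\item the level $j=j(x)$, the function $s$ and the set $E$;
\item the word $x|\eps N$;
\item the linear part $A_u$ and the interval $I_B$, for each block $B$ of level $j$.
\end{enumerate}
By \eqref{eq:counts} and the last estimate, there are at most $J2^{2\eps N}$ choices for (1). There are at most $2^{C\eps N}$ choices for (2). For a block starting at $m$ we have $|a|\le2^{-m}$. By \eqref{eq:poly}, the number of choices for each block in (3) is therefore at most
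\[
(Cn_j)^C\,2^{(1+\eps)n_j+2}\le2^{(1+2\eps)n_j},
\]
provided that $n_0$ is large. Altogether there are at most $2^{(1+C\eps)N}$ records.

The record determines $A_w$ and $\cC_B$ for every block of level $j$. We claim that it also determines the final sets. Process the blocks from left to right. When we reach a fork, we know the set $\cC$, and hence its scale $k$. We also know how many forks of scale $k$ occurred in the earlier blocks of level $j$, and hence its number $i$. Its sign is $s(k)$ if $(k,i)\notin E$, and the opposite otherwise. The sign determines the next set $\cC$, and the claim follows by induction.

Now let $x$ and $x'$ be maximal and unscreened, with the same record. Let $u,u'$ be their words in a block of level $j$ starting at $m$, and put
\[
\xi=A_{x|m}(t_u-t_{u'}).
\]
Recall that $A_{x|m}=A_{x'|m}$ and $A_u=A_{u'}$. The final sets agree, so $|\pi\xi|\le2^{-m-\lambda_j}$. By \eqref{eq:adapted}, either $|\xi|\le2^{-N}$ or $\pi\xi=0$. In the second case $\xi$ is a multiple of $\theta$, and since both $x$ and $x'$ are maximal, $\xi=0$.

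Summing over the blocks gives $|t_{x|N}-t_{x'|N}|\le N2^{-N}$, and hence
\[
|\Pi x-\Pi x'|\le(N+2)2^{-N}.
\]
Each record therefore accounts for $\lesssim N^2$ discs of radius $2^{-N}$. This factor is at most $2^{\eps N}$ when $n_0$ is large.\qed

\section{Visibility from points}
We prove Theorem \ref{thm:points}. For $z\ne p$ put $\theta(z)=(p-z)/|p-z|$. By Lemma \ref{lem:screens} and \eqref{eq:dimzero}, the directions outside $\bigcup_n(U_{1/n}\cap\Theta_n)$ form a set of dimension $0$. The corresponding half-lines from $p$ cover a set of dimension at most $1$. So it suffices to fix $n$ and consider
\[
V=\{z\in\vis_p(K):|z-p|\ge1/n,\ \theta(z)\in U_{1/n}\cap\Theta_n\}.
\]

Fix $\eps$, put $\rho=1/n$, and take $J$ from Proposition \ref{prop:main}. Take a ladder from Lemma \ref{lem:laddergeneral} with $n_1$ large. Divide $S^1$ into $\lesssim2^{\eps N}$ arcs of length at most $2^{-\eps N}$. In each arc meeting $\theta(V)$, choose a direction $\theta^*\in U_\rho\cap\Theta_n$ together with stable screens.

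We classify $z\in V$ using the direction $\theta^*$ of the arc containing $\theta(z)$. Since $\theta^*\in\Theta_n$, every coding is maximal. Applying Proposition \ref{prop:main} once for each arc, we cover the points with an unscreened coding by $2^{(1+C\eps)N}$ discs of radius $2^{-N}$.

Let $(m,k)$ be admissible, and let $Z_{m,k}$ be the set of points of $V$ with an $(m,k)$-screened coding. Choose $c\in(0,1]$ with $K\subset B(p,1/c)$. Suppose that $z,z'\in Z_{m,k}$, and that $\theta'=\theta(z')$ satisfies $|\theta'-\theta(z)|\le c2^{-k}$. Let $\theta^*$ and $v$ be the direction and the word in \eqref{eq:screened} for $z$.

We have $|\theta'-\theta^*|\le2^{1-\eps N}\le\rho$ and $|c_v-z|\le2^{-m}$. Also $\pi_{\theta'}z'=\pi_{\theta'}p$. Therefore
\begin{align*}
|\pi_{\theta'}(c_v-z')|&\le|\pi_{\theta'}(z-p)|+|\pi_{\theta^*}(c_v-z)|+|\theta'-\theta^*|\,|c_v-z|\\
&\le2^{-k}+2^{-k}+2^{1-\eps N-m}\le3\cdot2^{-k}.
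\end{align*}
The screens are stable, so the line through $p$ and $z'$ meets $K_v$ at some point $y$. As $|y-z|\le2^{-m}$ and $N$ is large, $y$ and $z'$ lie on the same side of $p$. Since $z'$ is visible from $p$,
\[
|z'-p|\le|y-p|\le|z-p|+2^{-m}.
\]

By symmetry, within each sector of angle $c2^{-k}$ at $p$, the distances from $p$ to the points of $Z_{m,k}$ vary by at most $2^{-m}$. Thus $Z_{m,k}$ is covered by $\lesssim_p2^{2k-m}$ discs of radius $2^{-k}$. Using \eqref{eq:screenedsum} and letting $n_1\to\infty$, we get $\dimh V\le1+C\eps$. Letting $\eps\to0$ finishes the proof.\qed

\section{An exceptional direction}
We prove Theorem \ref{thm:example}. The set will contain a grid, which looks like a comb from nearly vertical directions. A Liouville rotation lets us bring the direction of sight back, again and again, to one much closer to vertical than before. In this section we drop the normalisation $\diam K=1$.

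\subsection{The set}
Put
\[
\theta_\eta=(-\sin\eta,\cos\eta),\qquad \phi_\eta(z)=z_1\cos\eta+z_2\sin\eta,
\]
so that $\phi_\eta$ is the projection along $\theta_\eta$, up to sign. Let $\omega_0=(1/2,0)$, $\omega_1$ and $\omega_2$ be the vertices of an equilateral triangle centred at $0$, and let $\omega_*=(-3/4,0)$.

For every $\eta$, some vertex has a different image under $\phi_\eta$ from each of the other two vertices, $0$ and $\omega_*$. This is clear if the three vertices have distinct images. Otherwise one vertex has image $\pm1/2$, the other two have image $\mp1/4$, and $|\phi_\eta(\omega_*)|\in\{3/4,3/8\}$. By compactness, there is $\gamma\in(0,1/10)$ such that for every $\eta$ the image of some vertex is at distance at least $\gamma$ from the other four images. Call such a vertex \emph{isolated} for $\eta$.

Let $b$ be a large integer, and put
\[
\ell=\lfloor\gamma b/100\rfloor,\qquad \Gamma=\tfrac{10}b\{-\ell,\dots,\ell\}^2.
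\]
Let $q_1$ be a large power of $b$, and define
\[
q_{j+1}=b^{q_j^3},\qquad \alpha=2\pi\sum_{j\ge1}\frac1{q_j}.
\]
The rotation $R_\alpha$ by the angle $\alpha$ is irrational. Our system consists of the maps
\[
z\mapsto z/b+\omega\quad(\omega\in\Gamma\cup\{\omega_*\}),\qquad z\mapsto R_\alpha z/b+\omega_\nu\quad(\nu=0,1,2).
\]
We use the translation vectors as letters. The maps send the closed unit disc to disjoint discs inside it, so the strong separation condition holds.

Let $\psi(z)=z_1+\tau z_2$ with $\tau\in[1/\ell,2/\ell]$, and let $I=[-10\ell/b,10\ell/b]$. Every point of $I$ is within $10/(b\ell)$ of $\psi(\Gamma)$. Since $\ell^2\ge b$, this gives $I\subset\psi(\Gamma)+I/b$. Iterating, we get $I\subset\psi(K)$. By Lemma \ref{lem:screens}(b), all projections of $K$ contain intervals.

\subsection{The direction and the codings}
Put
\[
\beta_j=2\pi\sum_{i>j}\frac{q_j}{q_i},\qquad \eta_j=\sum_{i\ge j}\beta_i,\qquad \theta=\theta_{\eta_1}.
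\]
Then $q_j\alpha\equiv\beta_j$, and so $\eta_1-(q_1+\dots+q_{j-1})\alpha\equiv\eta_j$ modulo $2\pi$. Define integers $L_j$ by
\[
b^{-L_j-1}<\sin\eta_j\le b^{-L_j}.
\]
Since $\eta_j$ is comparable to $q_j/q_{j+1}$, we have $q_j^3/2\le L_j\le q_j^3$.

Let $S_1=0$ and $S_{j+1}=S_j+q_j^2+q_j$. The \emph{$j$-th phase} is the set of positions $(S_j,S_j+q_j^2]$. The window
\[
W_j=(S_j+L_j,\ S_j+L_j+q_j^2+2]
\]
lies in phase $j+1$.

For a position $i$, let $\phi^{(i)}=\phi_{\eta_1-k\alpha}$, where $k$ counts the earlier positions which belong to no phase. In phase $j$ this is $\phi_{\eta_j}$. Let $X$ be the set of sequences $x=(x_i)$ such that:
\begin{itemize}
\item at a position $i$ outside the phases, $x_i$ is a fixed vertex isolated for $\eta_1-k\alpha$;
\item in the windows, $x_i=\omega_*$;
\item at all other positions, $x_i$ is an arbitrary element of $\Gamma$.
\end{itemize}
The positions of the third kind have density $1$. Applying the mass distribution principle to the uniform product measure on $X$ gives
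\[
\dimh\Pi(X)\ge\frac{\log\#\Gamma}{\log b},
\]
which exceeds $s$ when $b$ is large. It remains to prove the following.

\begin{lemma}
We have $\Pi(X)\subset\vis_\theta(K)$.
\end{lemma}

\begin{proof}
Suppose that $x\in X$ and that $\Pi y=\Pi x+t\theta$ for some sequence $y$ and some $t>0$. Put
\[
\Delta_i=b^i\phi_{\eta_1}(t_{y_1\cdots y_i}-t_{x_1\cdots x_i}).
\]
Since $K$ lies in the unit disc, $|\Delta_i|\le2$ for all $i$. If the first $i-1$ letters of $x$ and $y$ have the same linear parts, then
\[
\Delta_i=b\Delta_{i-1}+b\,\phi^{(i)}(y_i-x_i).
\]

If in addition $|\Delta_{i-1}|\le1/b$, then $|\phi^{(i)}(y_i-x_i)|\le3/b$. As $b$ and $q_1$ are large, this forces either $y_i=x_i$, or that $x_i$ and $y_i$ lie in the same column of $\Gamma$. In both cases the linear parts continue to agree, and $y_i-x_i=(0,h_i)$ with $|h_i|\le\gamma/5$.

Let $n$ be the first position with $y_n\ne x_n$. By the above, it lies in some phase $j$ and $|h_n|\ge10/b$. Since $t>0$ and the later letters contribute a vector of relative length at most $2/b$, we have $h_n\ge10/b$.

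Let $i\ge n$, and suppose that $|\Delta_l|\le1/b$ for all $l<i$. The angles $\eta_j$ decrease, and $\sum_{l=n+1}^ib^{n-l}|h_l|\le1/b$. So the recursion gives
\[
9b^{i-n}\sin\eta_j\le\Delta_i\le b^{i-n+1}\sin\eta_j.
\]
Hence there is a first $i$ with $|\Delta_i|>1/b$. For this $i$ we have $\Delta_i>0$ and $i-n\in\{L_j-1,L_j\}$. It follows that $i+1,i+2\in W_j$.

Let $\phi=\phi_{\eta_{j+1}}$, and let $z,z'\in K$ be the points coded by the tails of $x,y$ after position $i$. The linear parts agree up to position $i$, and $\phi_{\eta_1}(\Pi x)=\phi_{\eta_1}(\Pi y)$. Therefore
\[
\phi(z)=\phi(z')+\Delta_i>\min_K\phi+1/b.
\]
On the other hand, the disc centred at $\omega_*$ has smaller values of $\phi$ than all the other first-level discs. So $\phi$ attains its minimum on $K$ at the fixed point of $z\mapsto z/b+\omega_*$. The coding of $z$ begins with $\omega_*\omega_*$, and hence $\phi(z)\le\min_K\phi+2/b^2$. This is a contradiction.
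\end{proof}

\end{document}
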